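\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Half}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Jacobi forms in one progression]{Jacobi forms in one arithmetic
progression characterize paramodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F46, 11F50}
\keywords{Jacobi forms, paramodular forms, automatic convergence}

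\begin{abstract}
Suppose that Jacobi forms of weight $k\ge2$ and index $mN$ are given only for
the large $m$ in one reduced residue class. We prove that they are Fourier
Jacobi coefficients of a paramodular form of level $N$ as soon as they satisfy
the involution condition among themselves. No growth condition is needed, and
the Jacobi forms of all other indices exist automatically. It is even enough
that the involution condition hold asymptotically along a sequence of primes,
which can be chosen arbitrarily thin.
\end{abstract}
\maketitle

\section{Introduction}

Let $K(N)$ be the paramodular group of degree two and level $N$. For
$\ep=\pm1$, let $M_k(K(N))^\ep$ be the space of paramodular forms of weight $k$
and Fricke sign $\ep$. Put $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $\zeta=e(z)$. We
write the Fourier Jacobi expansion of such a form as
\[
f\mat{\tau}{z}{z}{\omega}=\sum_{m\ge0}\phi_m(\tau,z)e(mN\omega),\qquad
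\phi_m=\sum_{n\ge0,\ r^2\le4nmN}c(n,r,m)q^n\zeta^r .
\]
Thus $\phi_m$ lies in the space $J_{k,mN}$ of Jacobi forms of weight $k$ and
index $mN$. The coefficients satisfy the \emph{involution condition}
\begin{equation}\label{inv}
c(n,r,m)=\ep\,c(m,-r,n).
\end{equation}

Ibukiyama, Poor and Yuen \cite[Theorem 2.2]{IPY} proved that a sequence
$(\phi_m)_{m\ge0}$ of Jacobi forms satisfying \eqref{inv} comes from
$M_k(K(N))^\ep$ if $c(n,r,m)=O_\rho(\rho^{n+m})$ for every $\rho>1$. They asked
whether this growth condition can be dropped, and dropped it for $N\le4$ by the
method of Aoki \cite{Aoki}. Their question now has an affirmative answer for
all $N$, due to Aoki, Ibukiyama and Poor \cite{AIP}. Automatic convergence is
also known for Siegel modular groups of every degree \cite{BR15,BR24,Fan} and
for other groups \cite{Pollack,Raum}.

These theorems start from Jacobi forms of every index and from exact symmetry
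relations. Here we show that a small part of this information already forces
the existence of a paramodular form. Throughout, $k\ge2$, $N\ge1$ and
$\ep=\pm1$. We write $M_w=M_w(\SL(\Z))$, and $a(n;g)$ for the $n$th Fourier
coefficient of an elliptic modular form $g$.

\begin{definition}\label{def}
Let $L\ge1$, $m_0\ge0$ and $a$ be integers with $\gcd(a,L)=1$, and set
\[
\cM=\{m\in\Z:\ m\ge m_0,\ m\equiv a\bmod L\}.
\]
An infinite subset $\cS\subseteq\cM$ is a {\rm test set} if, for every $w\ge2$,
the only $g\in M_w$ with $a(m;g)=o(m^{(w-1)/2})$ as $m\to\infty$ in $\cS$ is
$g=0$.
\end{definition}

The primes in $\cM$ form a test set, and there are test sets that grow as fast
as one likes; see Lemma~\ref{test}.

\begin{theorem}\label{main}
Let $\cS\subseteq\cM$ be a test set. For $m\in\cM$ let $\phi_m\in J_{k,mN}$ be
given, with Fourier coefficients $c(n,r,m)$. The following are equivalent.
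\begin{enumerate}
\item[(a)] There is an $f\in M_k(K(N))^\ep$ whose Fourier Jacobi coefficient of
index $mN$ is $\phi_m$ for every $m\in\cM$.
\item[(b)] The relation \eqref{inv} holds for all $n,m\in\cM$ and all $r$.
\item[(c)] For each fixed $n\in\cM$ and $\nu\ge0$, as $m\to\infty$ in $\cS$,
\[
\sum_r r^\nu\bigl(c(n,r,m)-\ep\,c(m,-r,n)\bigr)=o\bigl(m^{(k+\nu-1)/2}\bigr).
\]
\end{enumerate}
The form $f$ in {\rm (a)} is unique.
\end{theorem}

The set $\cM$ has density $1/L$, and the level of $f$ is $N$ whatever $L$ is.
No uniformity in $n$ or $\nu$ is required in (c). The sum in (c) has
$O_n(\sqrt m)$ terms, each with $r=O_n(\sqrt m)$, so we obtain:

\begin{corollary}
Let $\phi_m\in J_{k,mN}$ be given for $m\in\cM$. Suppose that for each
$n\in\cM$
\[
\max_r\,\bigl|c(n,r,p)-\ep\,c(p,-r,n)\bigr|=o(p^{k/2-1})
\]
as $p$ runs through the primes in $\cM$. Then the $\phi_m$ are Fourier Jacobi
coefficients of a unique form in $M_k(K(N))^\ep$. In particular, all these
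differences are zero.
\end{corollary}

For $L=1$ and $m_0=0$, the equivalence of (a) and (b) is the theorem of
\cite{AIP}. We do not use that theorem. In section~2 we pass from (c) to (b),
and construct candidates for the missing Jacobi forms as formal power series
in $z$. In section~3 we recover a form from its coefficients in one residue
class. In section~4 we derive the growth condition, and in section~5 we prove
that the candidates are Jacobi forms.

Several of the tools come from earlier work. Development coefficients are due
to Eichler and Zagier \cite{EZ}. Specialization to torsion points is used to
prove convergence in \cite{AIP}. The idea of bounding coefficients by induction
from a quantitative Sturm bound is Pollack's \cite{Pollack}.
Lemma~\ref{untwist} is related to the classical lemmas of Atkin--Lehner and
Ihara.

\section{Development Coefficients}

\begin{lemma}\label{test}
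The primes in $\cM$ form a test set. Given any numbers $x_1,x_2,\dots$, there
is a test set of primes $p_1<p_2<\cdots$ with $p_j>x_j$.
\end{lemma}

\begin{proof}
If $g\in M_w$ is not a cusp form, then $|a(p;g)|\gg p^{w-1}$ for large primes
$p$. So let $g=\sum\alpha_ig_i\ne0$, where the $g_i$ are the normalized
cuspidal eigenforms of weight $w$, and put
$\lambda_i(p)=a(p;g_i)p^{(1-w)/2}$. For a primitive Dirichlet character $\chi$,
the function $L(s,g_i\times g_j\otimes\chi)$ has no zero on
$\operatorname{Re}s=1$; see \cite{Shahidi}. Since the forms have level one, it
has a pole only if $i=j$ and $\chi=1$. The resulting prime number theorem is
\[
\sum_{p\le x,\ p\in\cM}\Bigl|\sum_i\alpha_i\lambda_i(p)\Bigr|^2\log p
\sim\frac{x}{\varphi(L)}\sum_i|\alpha_i|^2 .
\]
This proves the first claim.

The vectors $(\lambda_i(p))_i$ are bounded, by Deligne's theorem. By the first
claim their limit points lie in no hyperplane through the origin. For each $w$
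choose finitely many limit points that span. There are countably many chosen
points in all, so we may select $p_j>x_j$ in such a way that each is approached
along a subsequence.
\end{proof}

For an index $M\ge0$, a matrix $\gamma\in\SL(\Q)$ with bottom row $(c,d)$, and
$(\lambda,\mu)\in\Z^2$, we use the actions
\begin{align*}
(\phi|\gamma)(\tau,z)&=(c\tau+d)^{-k}
e\Bigl(\frac{-Mcz^2}{c\tau+d}\Bigr)
\phi\Bigl(\gamma\tau,\frac{z}{c\tau+d}\Bigr),\\
(\phi|[\lambda,\mu])(\tau,z)&=e\bigl(M(\lambda^2\tau+2\lambda z)\bigr)
\phi(\tau,z+\lambda\tau+\mu).
\end{align*}
They satisfy $\phi|[\lambda,\mu]|\gamma=\phi|\gamma|[(\lambda,\mu)\gamma]$. The
first action also makes sense for formal power series in $z$ whose coefficients
are holomorphic functions on the upper half plane $\Half$. For a formal series
\[
\phi=\sum_{\nu\ge0}\frac{(2\pi iz)^\nu}{\nu!}\sum_{n\ge0}s_\nu(n)q^n,
\]
define the development coefficients $D_\nu\phi$ by
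\begin{equation}\label{dev}
a(n;D_\nu\phi)=\sum_{0\le j\le\nu/2}(-1)^j
\frac{(k+\nu-j-2)!}{j!\,(\nu-2j)!}\,(nM)^j s_{\nu-2j}(n).
\end{equation}
For a Jacobi form, $s_\nu(n)$ is the moment $\sum_r r^\nu c(n,r;\phi)$. We call
$\phi$ \emph{Jacobi-like} if its coefficients in $z$ converge on $\Half$ and
$\phi|\gamma=\phi$ for all $\gamma\in\SL(\Z)$. By \cite[\S3]{EZ}, the map
$\phi\mapsto(D_\nu\phi)_\nu$ is a bijection from Jacobi-like forms of weight
$k$ and index $M$ onto $\prod_{\nu\ge0}M_{k+\nu}$.

\begin{proposition}\label{formal}
Assume condition {\rm (c)}. Then there are unique Jacobi-like forms
\[
\phi_m=\sum_{n\ge0}u_{n,m}(z)q^n\qquad(m\ge0,\ u_{n,m}\in\C[[z]])
\]
of weight $k$ and index $mN$ which are the given forms for $m\in\cM$ and
satisfy
\begin{equation}\label{sym}
u_{n,m}(z)=\ep\,u_{m,n}(-z)\qquad\text{for all }n,m\ge0.
\end{equation}
In particular {\rm (b)} holds. Moreover $\phi_0\in M_k$, and each $u_{0,m}$ is
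constant.
\end{proposition}

\begin{proof}
Fix $\nu$, and put $w=k+\nu$ and $\sigma=(-1)^\nu\ep$. For $n\ge0$ let
$e_n\in M_w^*$ be the functional $g\mapsto a(n;g)$. The $e_n$ with $n\in\cM$
span $M_w^*$, because $\cS$ is a test set. For $m\in\cM$ put
$v_m=D_\nu\phi_m\in M_w$.

With $M=mN$, the coefficients in \eqref{dev} depend on $n$ and $m$ only through
$nm$. Hence (c) gives, for each $n\in\cM$,
\begin{equation}\label{approx}
e_n(v_m)-\sigma e_m(v_n)=o(m^{(w-1)/2})\qquad(m\in\cS).
\end{equation}
Let $\sum\alpha_ne_n=0$ be a finite relation with all $n\in\cM$. Summing
\eqref{approx} against the $\alpha_n$ shows that $g=\sum\alpha_nv_n$ has
$a(m;g)=o(m^{(w-1)/2})$ on $\cS$. Thus $g=0$. There is therefore a linear map
$A_\nu:M_w^*\to M_w$ with $v_n=A_\nu e_n$ for $n\in\cM$.

The left side of \eqref{approx} is now a linear function of $e_m$, so it is the
$m$th coefficient of an element of $M_w$. That element is zero, again because
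$\cS$ is a test set. Since the $e_n$ span, we get
$x(A_\nu y)=\sigma\,y(A_\nu x)$ for all $x,y\in M_w^*$.

For every $m\ge0$ define $\phi_m$ by $D_\nu\phi_m=A_\nu e_m$ for all $\nu$. The
system \eqref{dev} is triangular with nonzero diagonal, so the symmetry of the
$A_\nu$ is equivalent to \eqref{sym}. Conversely, \eqref{sym} prescribes
$e_n(D_\nu\phi_m)$ for all $n\in\cM$, which proves uniqueness.

Finally, for $n\in\cM$ the $q^0$-term of the Jacobi form $\phi_n$ is constant.
Hence $e_n(D_\nu\phi_0)=0$ for $\nu>0$, and so $\phi_0\in M_k$. The claim on
$u_{0,m}$ follows from \eqref{sym}.
\end{proof}

\section{Removing a Twist}

Consider a complex vector space with a right action of $\SL(\Q)$ in which every
vector is fixed by a congruence subgroup. By strong approximation the action
extends to a smooth action of $\SL(\mathbb A_f)$. We apply this to elliptic
modular forms of weight $k$ and to formal series in $z$.

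For $\ell^j\,\|\,L$ with $\ell$ prime and $j\ge1$, define elements of the group
algebra of $\SL(\Q_\ell)$ by
\[
E_\ell=\ell^{-j}\sum_{b=0}^{\ell^j-1}e(-ab/\ell^j)\mat1{b/\ell^j}01,\qquad
\delta_\ell=\mat{\ell}00{1/\ell}.
\]
Put $E=\prod_{\ell|L}E_\ell$ and $V=\prod_{\ell|L}(1-\delta_\ell)$. On a series
in integral powers of $q$, the twist $E$ keeps the terms $q^n$ with
$n\equiv a\bmod L$. If $\phi$ is also fixed by $\SL(\Z_\ell)$ for $\ell\mid L$,
then $\phi|E$ is fixed by the closure of $\Gamma_1(L^2)$ in
$\prod_{\ell|L}\SL(\Z_\ell)$.

\begin{lemma}\label{untwist}
There are finitely many $\alpha_i\in\C$ and $g_i\in\prod_{\ell|L}\SL(\Q_\ell)$,
depending only on $a$ and $L$, such that
\[
\phi|V=\sum_i\alpha_i\,\phi|E|g_i
\]
for every $\phi$ fixed by $\prod_{\ell|L}\SL(\Z_\ell)$.
\end{lemma}

\begin{proof}
Operators at different primes commute, so we may work at one prime $\ell$. Let
$G=\SL(\Q_\ell)$ and $K=\SL(\Z_\ell)$. The universal module generated by a
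$K$-fixed vector is $\cU=C_c(K\backslash G)$, with generator $1_K$. Let $\cU'$
be the submodule generated by $1_K|E_\ell$. We must show that
$1_K|(1-\delta_\ell)\in\cU'$.

Let $\psi$ be the character of the upper unipotent group, identified with
$\Q_\ell$, which is $x\mapsto e(ax)$ on $\Z[1/\ell]$. Its kernel is $\Z_\ell$,
because $\ell\nmid a$. By the Iwasawa decomposition, the $\psi$-coinvariants of
$\cU$ have a basis indexed by a half-line of cosets $K\delta_\ell^{\,i}$
starting at $K$. The generator $T$ of the spherical Hecke algebra sends each
basis vector to a nonzero multiple of the next plus earlier ones. So these
coinvariants are generated over $\C[T]$ by the image of $1_K$, which is also
the image of $1_K|E_\ell$. The operator $T$ preserves $\cU'$, since it is given
by an element of the Bernstein centre \cite{Bernstein}. Thus $\cU/\cU'$ has no
$\psi$-coinvariants. By exactness it has no $\psi$-generic subquotient.

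Let $x$ be the image of $1_K$ in $\cU/\cU'$, and suppose that
$x|(1-\delta_\ell)\ne0$. The submodule generated by this vector has an
irreducible quotient $\pi$. Since $K$ and $\delta_\ell$ generate $G$, we obtain
a quotient $\mathcal W$ of $\cU/\cU'$ that contains $\pi$, with
$\mathcal W/\pi$ trivial or zero.

If $\pi$ is a direct summand of $\mathcal W$, then it has a $K$-fixed vector.
Infinite dimensional spherical representations of $G$ are $\psi$-generic, since
the spherical Whittaker function does not vanish at the identity \cite{CS}. So
$\pi$ is trivial. If $\pi$ is not a summand, then it has the cuspidal support
of the trivial representation. The Steinberg representation is $\psi$-generic,
so again $\pi$ is trivial. As $G$ is perfect, it acts trivially on
$\mathcal W$. But the image of $x|(1-\delta_\ell)$ generates $\pi$, a
contradiction.
\end{proof}

The operator $V$ is easy to invert. If $\phi$ is fixed by $\SL(\Z)$, then
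\begin{equation}\label{V}
(\phi|V)(\tau,z)=\sum_{d|L}\mu(d)\,d^k\phi(d^2\tau,dz),
\end{equation}
where $\mu$ is the M\"obius function. If $\phi$ has a level prime to $L$, the
same formula holds with $\phi$ in the $d$th term replaced by $\phi|\sigma_d$.
Here $\sigma_d\in\SL(\Z)$ is congruent to $\mat{1/d}00d$ modulo the level.

\section{The Growth Condition}

The constants in this section may depend on $k$, $N$, $a$, $L$ and $m_0$. It is
essential that those in the next lemma do not depend on the index.

\begin{lemma}\label{sturm}
Let $Q$ be a sufficiently large prime and put $X=Q^{5/4}$. Let $\phi$ be a
Jacobi form of weight $k$ and any index, and set $f_b(\tau)=\phi(\tau,b/Q)$ for
$b\bmod Q$. Then for all $n\ge0$ and all $b$,
\[
|a(n;f_b)|\le C(n+1)^kX\,H,\qquad
H=\max_{b'}\ \max_{n'\in\cM,\ n'\le X}|a(n';f_{b'})|.
\]
\end{lemma}

\begin{proof}
Each $f_b$ is a modular form of weight $k$ for $\Gamma(Q^2)$; see
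\cite[Theorem 1.3]{EZ}. If $\gamma\in\Gamma_0(Q)$ has bottom row $(c,d)$, the
transformation laws of $\phi$ show that $f_b|\gamma$ is a root of unity times
$f_{db}$. Put $h_b=f_b|E$. Then $\Gamma_0(Q)\cap\Gamma_1(L^2)$ permutes the
$h_b$ up to roots of unity. With $\mathcal D$ the standard fundamental domain
and $\eta=1/(2Q)$, set
\[
S=\max_{b,\ \gamma\in\SL(\Z)}\ \sup_{\mathcal D}\bigl|h_b|\gamma\bigr|,\qquad
W=\max_{b,\ \sigma\in\Gamma_0(Q)}\ \sup_{\im\tau\ge\eta}\bigl|h_b|\sigma\bigr|.
\]
Both families of functions are finite and stable under $\tau\mapsto\tau+1$. By
the maximum principle, $S$ is attained at a point with $\im\tau\le1$, and $W$
at a point with $\im\tau=\eta$. Moving $\tau$ into $\mathcal D$ gives
\begin{equation}\label{hecke}
|(h_b|\gamma)(\tau)|\le S\max\bigl(1,(\im\tau)^{-k}\bigr)
\qquad(\gamma\in\SL(\Z)),
\end{equation}
and hence $|a(n;h_b)|\le CS(n+1)^k$.

We first show that $S\le W$. Let $S$ be attained by $h_b|\gamma$ at
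$\tau_0\in\mathcal D$ with $y_0=\im\tau_0\le1$. The pairs $(c,d)$ that are
proportional modulo $Q$ to the bottom row of $\gamma$ form a lattice of index
$Q$. A nonzero pair minimizing $|c\tau_0+d|$ satisfies
$1\le|c\tau_0+d|^2\le2Qy_0$. It is not divisible by $Q$, so by minimality it is
primitive. Thus $\gamma=\sigma\gamma'$, where $\sigma\in\Gamma_0(Q)$ and
$\gamma'$ has bottom row $(c,d)$. Since $\im\gamma'\tau_0\ge\eta$, we get
$S\le W$.

Next let $W$ be attained by $h_b|\sigma$ at $\tau=x+i\eta$, and put
$C_0=16(m_0+1)$. We may choose $\sigma'\in\Gamma_0(Q)$ whose bottom row
$(Qc',d)$ is congruent modulo $L^2$ to that of $\sigma$, with
\[
C_0\le c'<C_0+L^2,\qquad |Qc'x+d|\le2L^2c'.
\]
Indeed, once $c'$ is chosen, a suitable class modulo $L^2c'$ gives the required
congruence for $d$ and makes it prime to $c'$. One of any two consecutive
members of that class is prime to $Q$. Now
$\sigma\sigma'^{-1}\in\Gamma_0(Q)\cap\Gamma_1(L^2)$, so for some $b'$ and a
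constant $\delta>0$,
\[
W=|Qc'\tau+d|^{-k}|h_{b'}(\sigma'\tau)|
\le\frac{2}{C_0}|h_{b'}(\sigma'\tau)|,
\qquad \im\sigma'\tau\ge\delta/Q .
\]
Split the Fourier series of $h_{b'}$ at $\sigma'\tau$ into three parts. For
$n<m_0$ we have $|a(n;h_{b'})|\le We^{2\pi n\eta}\le2W$, so these terms
contribute at most $2m_0W$. The terms with $m_0\le n\le X$ have $n\in\cM$ and
contribute at most $(X+1)H$. The remaining terms contribute at most
\[
CS\sum_{n>X}(n+1)^ke^{-2\pi n\delta/Q}\le W
\]
for large $Q$. It follows that $W\le W/4+(X+1)H$, and so $S\le CXH$.

It remains to pass from $h_b$ to $f_b$. By Lemma~\ref{untwist} and strong
approximation, $f_b|V=\sum\alpha_ih_b|\gamma_i$, where the
$\gamma_i\in\SL(\Q)$ have denominators bounded independently of $Q$. Write
$\gamma_i$ as an element of $\SL(\Z)$ times an upper triangular matrix. The
diagonal entries of the latter are bounded, so \eqref{hecke} gives
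$|a(n;f_b|V)|\le CS(n+1)^k$. The matrices $\sigma_d$ following \eqref{V} lie in
$\Gamma_0(Q)$ and permute the $f_b$ up to roots of unity. M\"obius inversion
therefore gives, for $n\ge1$,
\[
|a(n;f_b)|\le\sum_{d^2|n}d^k\max_{b'}|a(n/d^2;f_{b'}|V)|\le C'Sn^k .
\]
On the vector of constant terms, each $1-\delta_\ell$ acts as the identity
minus $\ell^k$ times an isometry for the maximum norm. Its inverse is bounded,
which settles $n=0$.
\end{proof}

\begin{proposition}\label{growth}
Assume condition {\rm (b)}. Then
\[
c(n,r,m)=O\bigl(\exp(2\max(n,m)^{2/5})\bigr)
\]
uniformly for $m\in\cM$, all $n\ge0$ and all $r$.
\end{proposition}

\begin{proof}
Let $A(B)$ be the maximum of $|c(n,r,m)|$ over $m\in\cM$ and $n,m\le B$. Take
$B$ large and put $Y=B^{2/3}$. Fix such $n,m$, and write
$u_{n,m}(z)=\sum_rc(n,r,m)e(rz)$.

Let $Q$ be a prime in $(Y,2Y]$, so that $X=Q^{5/4}\le B^{9/10}$.
Lemma~\ref{sturm} for $\phi_m$ bounds $u_{n,m}(b/Q)$ in terms of the values
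$u_{n',m}(b'/Q)$ with $n'\in\cM$ and $n'\le X$. By (b) these equal
$\ep\,u_{m,n'}(-b'/Q)$, to which we apply the lemma for $\phi_{n'}$. Both
indices are then at most $X$, and we obtain
\begin{equation}\label{values}
|u_{n,m}(b/Q)|\le B^{C}A(B^{9/10}).
\end{equation}

Up to a power of $\zeta$, the function $u_{n,m}$ is a polynomial $P(\zeta)$ of
degree at most $4B\sqrt N$. Choose distinct primes $Q_1,\dots,Q_J$ in $(Y,2Y]$
with $\sum(Q_j-1)>4B\sqrt N$ and $J=O(B^{1/3})$. Let $\Psi$ be the product of
the cyclotomic polynomials $\Phi_{Q_j}$. Lagrange interpolation gives
\[
P(\zeta)=\sum_{\Psi(\xi)=0}P(\xi)\frac{\Psi(\zeta)}{(\zeta-\xi)\Psi'(\xi)}.
\]
If $\xi$ has order $Q_j$, then $|\Phi_{Q_j}'(\xi)|\ge1$ and
$|\Phi_{Q_i}(\xi)|\ge1/Y$ for $i\ne j$. On the unit circle we also have
$|\Psi(\zeta)/(\zeta-\xi)|\le(2Y)^{J+1}$. So the coefficients of $P$ exceed the
bound \eqref{values} by a factor of at most $\exp(O(J\log Y))$. For large $B$
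we conclude that
\[
A(B)\le\exp(B^{2/5})\,A(B^{9/10}).
\]
Since $2B^{9/25}\le B^{2/5}$ for large $B$, induction gives
$A(B)=O(\exp(2B^{2/5}))$.
\end{proof}

\section{The Missing Jacobi Forms}

The next lemma deals with the finitely many terms of the residue class that lie
below $m_0$.

\begin{lemma}\label{tail}
Let $h\ge1$ be an integer and put $\gamma_j=\mat10{jh}1$. Let $\psi=t+p$ be a
formal series in $z$, of weight $k$ and integral index $M$, with
$\psi|\gamma_1=\psi$. Suppose that $t$ is holomorphic on $\Half\times\C$ with
period $1$ in $z$, and that $p=\sum_{0\le n<m_0}p_n(z)q^n$ with
$p_n\in\C[[z]]$. Then the $p_n$ are entire, and $\psi$ has period $1$ in $z$.
\end{lemma}

\begin{proof}
We may assume $m_0\ge1$. We have $p=p|\gamma_1+(t|\gamma_1-t)$. Evaluate this
at $m_0$ points $\tau$ with distinct values of $q$ and with $|h\tau+1|\ge2$,
and invert the Vandermonde matrix. If $b_\nu$ is the largest absolute value of
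a coefficient of $z^\nu$ in the $p_n$, we find
\[
b_\nu\le C\sum_{0\le j\le\nu/2}\frac{C^j}{j!}\,2^{-(\nu-2j)}b_{\nu-2j}
+\beta_\nu,
\]
where $\sum\beta_\nu z^\nu$ is entire. For any $R>0$ this gives
\[
b_\nu R^\nu\le C2^{-\nu}e^{4CR^2}\max_{i\le\nu}b_iR^i+\beta_\nu R^\nu .
\]
The factor in front of the maximum is eventually less than $1/2$. So
$b_\nu R^\nu$ is bounded, and the $p_n$ are entire.

Put $X_j=[jh,1]$ and $P=\psi|X_0-\psi=p(\tau,z+1)-p(\tau,z)$. This is a
polynomial in $q$ with entire coefficients, so it is holomorphic for all
$(\tau,z)\in\C^2$. Since $\psi|\gamma_j=\psi$, we have
$\psi|X_j-\psi=P|\gamma_j$. The relation $X_0X_3=X_1X_2$ now gives
\[
P|X_3+P|\gamma_3=P|\gamma_1|X_2+P|\gamma_2 .
\]
The first term is holomorphic on $\C^2$, and a term containing $\gamma_j$
continues holomorphically to $\tau\ne-1/(jh)$. Hence $P|\gamma_3$ extends
holomorphically across $\tau=-1/(3h)$.

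If $P\ne0$, let $g(\tau)z^\nu$ be its first nonzero Taylor term. The first
Taylor coefficient of $P|\gamma_3$ is $(3h\tau+1)^{-k-\nu}g(\gamma_3\tau)$. As
$g$ is a nonzero polynomial in $q$, this has a pole or an essential singularity
at $-1/(3h)$. Therefore $P=0$.
\end{proof}

\begin{proposition}\label{jacobi}
Assume condition {\rm (c)}. Then every form $\phi_m$ of
Proposition~\ref{formal} lies in $J_{k,mN}$.
\end{proposition}

\begin{proof}
We know this for $m=0$. Let $m>0$, and write $\phi=\phi_m$ and $M=mN$.

\emph{Step 1: the twist.} The series $\psi=\phi|E$ is fixed by $\Gamma_1(L^2)$.
By \eqref{sym}, its terms with $n\ge m_0$ add up to
\[
t=\ep\sum_{n\in\cM}\ \sum_{r^2\le4nM}c(m,-r,n)q^n\zeta^r .
\]
This converges on $\Half\times\C$ by Proposition~\ref{growth}. By
Lemma~\ref{tail} with $h=L^2$, the function $\psi$ is holomorphic and fixed by
$[0,1]$. It is then also fixed by $[L^2,0]$.

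So the Fourier coefficients of $\psi$ depend only on $D=4nM-r^2$ and on
$r\bmod2ML^2$. They vanish for $D<0$, since every pair $(n,r)$ is equivalent to
one with $n\ge m_0$. They are $O(\exp(CD^{2/5}))$ for $D\ge0$. Writing
$y=\im\tau$ and summing the series, we get
\begin{equation}\label{size}
|\psi(\tau,z)|\,e^{-2\pi M(\im z)^2/y}\le C\exp(Cy^{-2/3}).
\end{equation}

\emph{Step 2: translates of the twist.} Let $\gamma\in\SL(\Q)$. The function
$\psi|\gamma$ is periodic in both variables, because $\psi$ is fixed by a
congruence subgroup and by a sublattice of finite index in $\Z^2$. So it has a
Fourier series $\sum b(n,r)q^n\zeta^r$ with rational $n,r$ of bounded
denominator. As $y\to\infty$ with $\operatorname{Re}\tau$ bounded, we have
$\im\gamma\tau\gg1/y$. Thus \eqref{size} gives
\[
|(\psi|\gamma)(\tau,z)|\le\exp\bigl(2\pi M(\im z)^2/y+o(y)\bigr),
\]
uniformly in $z$. Computing $b(n,r)$ by integration along $\im z=-ry/(2M)$, we
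find
\[
|b(n,r)|\le\exp\bigl(2\pi y(n-r^2/4M)+o(y)\bigr).
\]
Hence $b(n,r)=0$ unless $r^2\le4nM$.

\emph{Step 3: convergence of $\phi$.} By Lemma~\ref{untwist}, $v=\phi|V$ is a
finite linear combination of such translates. It is therefore holomorphic, has
a positive integral period in $z$, and has Fourier support in $r^2\le4nM$. By
\eqref{V} only integers $n$ occur. Let $v^+$ be the part of $v$ with $n\ge1$.
M\"obius inversion of \eqref{V} gives
\[
\phi(\tau,z)=u_{0,m}+\sum_d d^k\,v^+(d^2\tau,dz),
\]
where $d$ runs over the positive integers all of whose prime factors divide
$L$. Recall that $u_{0,m}$ is constant. On a compact set the $d$th term is
$O(e^{-cd^2})$ for some $c>0$. So $\phi$ is holomorphic on $\Half\times\C$, has
a positive integral period in $z$, and has Fourier support in $r^2\le4nM$.

\emph{Step 4: the period is $1$.} Let $s$ be the least positive integral period
of $\phi$ in $z$. Then $\widetilde\phi(\tau,z)=\phi(\tau,sz)$ is fixed by
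$\SL(\Z)$ and by $[0,1]$, so it lies in $J_{k,Ms^2}$. Suppose that a prime
$\ell$ divides $s$, and put
\[
\chi(\tau,z)=\widetilde\phi(\tau,z)
-\frac1\ell\sum_{b\bmod\ell}\widetilde\phi(\tau,z+b/\ell).
\]
This is the part of $\widetilde\phi$ with $\ell\nmid r$. It is fixed by
$\Gamma(\ell^2)$, and it is nonzero by the minimality of $s$. Since $\phi|E$
has period $1$, the coefficients of $\chi$ vanish for $n\equiv a\bmod L$.

Write $L=\ell^jL'$ with $j\ge0$ and $\ell\nmid L'$. Let $n\equiv a\bmod L'$ and
$\ell\nmid r$. Because $\ell\mid Ms^2$, Hensel's lemma provides
$\lambda\equiv0\bmod L'$ with
\[
n+\lambda r+Ms^2\lambda^2\equiv a\bmod\ell^j .
\]
Invariance of $\widetilde\phi$ under $[\lambda,0]$ then shows that the
coefficient of $q^n\zeta^r$ in $\chi$ is zero. So $\chi$ is killed by the twist
$E'$ attached to $a\bmod L'$. By Lemma~\ref{untwist} it is killed by the
corresponding operator $V'$.

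The matrices $\sigma_d$ are diagonal modulo $\ell^2$. They permute the terms of
the sum defining $\chi$, so \eqref{V} holds for $\chi$ with $L'$ in place of
$L$. Since $\chi$ has no $q^0$-term, its lowest term in $q$ is also the lowest
term of $\chi|V'$. Thus $\chi=0$, a contradiction. Hence $s=1$ and
$\phi\in J_{k,M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) implies (b), and (b) implies (c). Assume (c). By
Propositions~\ref{formal} and~\ref{jacobi}, the given forms extend uniquely to
a sequence $(\phi_m)_{m\ge0}$ of Jacobi forms satisfying \eqref{inv} for all
$n,m\ge0$. Apply Proposition~\ref{growth} to this whole sequence, with $L=1$
and $m_0=0$. It gives $c(n,r,m)=O_\rho(\rho^{n+m})$ for every $\rho>1$. By
\cite[Theorem 2.2]{IPY}, recalled in the Introduction, the sequence is the
Fourier Jacobi expansion of a form $f\in M_k(K(N))^\ep$. The uniqueness of the
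sequence gives that of $f$.
\end{proof}

\section{Final Remarks}

The error term in condition (c) is best possible, in the sense that $o$ cannot
be replaced by $O$. Take a nonzero Jacobi cusp form $\phi_{m_1}$ for one
$m_1\in\cM$, and let the other $\phi_m$ be zero. By Deligne's bound for the
cusp forms $D_\nu\phi_{m_1}$, the sums in (c) are $O(p^{(k+\nu-1)/2})$ along
the primes. If (b) held, the coefficients of each $D_\nu\phi_{m_1}$ would
vanish on $\cM\setminus\{m_1\}$. This would force $\phi_{m_1}=0$.

Theorem~\ref{main} falls short of the most economical statement one might hope
for, in which Jacobi forms $\phi_p$ are given only for primes $p$. The argument
of section~2 still produces Jacobi-like forms of all indices in that case.
Sections~3 to~5, however, use the fact that restriction to a residue class is
an operator in the group algebra of $\SL(\Q)$. We do not know whether the
theorem is true when $\cM$ is replaced by the set of primes.

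\end{document}
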